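\documentclass{amsart}
\usepackage{a4wide,amssymb}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathrm A}
\newcommand{\tA}{\tilde{\mathrm A}}
\newcommand{\B}{\mathrm B}
\newcommand{\CC}{\mathrm C}
\newcommand{\D}{\mathrm D}
\newcommand{\E}{\mathrm E}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{On the classification of exceptional nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{} Exceptional pairs were introduced by V.~Kac and M.~Wakimoto
\cite{kw} in their search for rational W-algebras, and were determined by them
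in type A. A.~Elashvili, V.~Kac and E.~Vinberg \cite{ekv} restated the
definition in Lie-theoretic terms and found all such pairs. Their proof rests
on the description of the closure order on nilpotent orbits. We give a shorter
proof that does without this description. For the classical Lie algebras, it
comes from a single identity whose terms are all non-negative.

\subsection{} Let $G$ be a simple algebraic group of rank $n$ over an
algebraically closed field $F$ of characteristic $0$, with Lie algebra $\g$ and
root system $R$. For a positive integer $m$, put
$$
 d(m)=n+\#\{\alpha\in R:\ m\mid\hgt(\alpha)\}.
$$
This is the dimension of the subalgebra fixed by a principal automorphism of
order $m$.

The Coxeter number $h(\fl)$ of a reductive Lie algebra $\fl$ is the largest
Coxeter number of its simple ideals, or $1$ if there are none. Given a nilpotent
$e\in\g$, let $Z(e)$ be its centralizer in $G$, and let $\fl(e)\subset\g$ be the
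Levi subalgebra centralizing a maximal torus of $Z(e)$. Put $h(e)=h(\fl(e))$.

\medskip\noindent{\bf Definition} \cite{ekv}. The pair $(m,e)$ is
\emph{exceptional} if $h(e)\le m$ and $\dim Z(e)=d(m)$.

\medskip
The pair $(1,0)$, and the pairs with $m\ge h(\g)$ and $e$ principal, are
exceptional. They are called \emph{trivial}.

\subsection{} We prove the following two statements, which are Theorems 2 and 3
of \cite{ekv}.

\medskip\noindent{\bf Theorem 1.} \emph{If $h(e)\le m$, then
$\dim Z(e)\ge d(m)$.}

\medskip\noindent{\bf Theorem 2.} \emph{For each $m$, the elements $e$ such that
$(m,e)$ is exceptional form at most one orbit. For $m=1$ and for $m\ge h(\g)$,
only the trivial pairs are exceptional. For $1<m<h(\g)$, the exceptional pairs
are exactly those of Tables 1 and 2.}

\medskip
Table 1 gives the sizes of the Jordan blocks of $e$, which add up to $N$. Here
$m^q$ stands for $q\ge0$ parts equal to $m$. In Table 2, $e$ is a principal
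nilpotent element of a Levi subalgebra of the indicated type, and a tilde marks
short roots. The semisimple case follows by treating the simple ideals one at a
time.

\begin{center}
\medskip Table 1.\par\nopagebreak\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}
\hline
$\g$&$m$&$e$\\ \hline
$\fsl_N$&any&$(m^q,r)$, $0\le r<m$\\ \hline
$\fsp_N$&any&$(m^{2q},r)$, $0\le r\le m$, $r$ even\\
&odd&$(m^{2q},m-1,m-1)$\\ \hline
$\fso_N$, $N$ odd&odd&$(m^{2q},r)$, $1\le r\le m$, $r$ odd;\quad $(m^{2q+1},1,1)$\\
&even&$(m+1,m^{2q})$;\quad $(m+1,m^{2q},1,1)$;\quad $(m+1,m^{2q},m-1,m-1)$\\ \hline
$\fso_N$, $N$ even&odd&$(m^{2q},r,1)$, $1\le r\le m$, $r$ odd;\quad $(m^{2q})$\\
&even&$(m+1,m^{2q},1)$;\quad $(m+1,m^{2q},m-1,m-1,1)$\\ \hline
\end{tabular}

\bigskip Table 2.\par\nopagebreak\smallskip
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
&$m=2$&$m=3$&$m=4$&$m=5$&$m=7$&$m=8$\\ \hline
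$\mathrm G_2$&$\tA_1$&&&&&\\
$\mathrm F_4$&$\A_1+\tA_1$&$\tA_2+\A_1$&&&&\\
$\E_6$&$3\A_1$&$2\A_2+\A_1$&&$\A_4+\A_1$&&$\D_5$\\
$\E_7$&$4\A_1$&$2\A_2+\A_1$&$\A_3+\A_2+\A_1$&$\A_4+\A_2$&$\A_6$&\\
$\E_8$&$4\A_1$&$2\A_2+2\A_1$&$2\A_3$&$\A_4+\A_3$&$\A_6+\A_1$&$\A_7$\\ \hline
\end{tabular}
\medskip
\end{center}

\subsection{} For the classical algebras, \cite{ekv} computes $d(m)$ in eleven
cases, reduces to thirteen families of partitions by means of the closure order,
and compares dimensions family by family. We replace these three steps by one
observation, which is easiest to state for $\fsl_N$ and $\fsp_N$. If
$S_1,S_2,\dots$ are the partial sums of the partition of $e$, then
\begin{align*}
 \dim Z(e)&=n+2\,\#\{\alpha>0:\ \hgt(\alpha)\in\{S_1,S_2,S_3,\dots\}\},\\
 d(m)&=n+2\,\#\{\alpha>0:\ \hgt(\alpha)\in\{m,2m,3m,\dots\}\}.
\end{align*}
The condition $h(e)\le m$ gives $S_j\le jm$, and the number of roots of a given
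height does not grow with the height. So Theorem 1 holds term by term, and the
cases of equality can be read off. For $\fso_N$ there are two further terms, both
non-negative.

For the five exceptional algebras we still need a finite check. It involves only
subdiagrams of the Dynkin diagram and the dimensions of centralizers, whereas
\cite{ekv} also uses Spaltenstein's diagrams of orbit closures.

Sections 2--4 contain the complete proof. Section 5 is a supplement, independent
of Sections 3 and 4. It gives a case-free, though less elementary, proof of
Theorem 1 and of the uniqueness in Theorem 2. The lack of a conceptual proof of
Theorem 1 was pointed out in \cite{ekv}.

\subsection{} In types A and C, the above expression for $\dim Z(e)$ is a form of
a result of D.~Panyushev, A.~Premet and O.~Yakimova \cite{ppy} on the degrees of
the initial terms of the basic invariants at $e$. The corresponding sum of degrees
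for $\fso_N$ was studied by J.-Y.~Charbonnel and A.~Moreau \cite{chm}. We prove
what we need directly. Formula (1) and the reduction in \ref{levi} also occur in
\cite{ekv}.

The orbits of Theorem 2 are related to the varieties
$\{x:(\mathrm{ad}\,x)^{2m}=0\}$, whose irreducibility was checked type by type in
\cite{vigre}; see also \cite{ara,syz}. The primitive ideal of Section 5 is taken
from the work of T.~Arakawa, J.~van Ekeren and A.~Moreau \cite{aem}. They identify
its associated variety by means of vertex algebras and a case-by-case calculation
based on \cite{ekv}.

\section{The numbers $d(m)$ and the trivial pairs}

\subsection{} Let $d_1,\dots,d_n$ be the degrees of the basic invariants of the
Weyl group. The largest of them is $h=h(\g)$. By Kostant's theorem \cite{kos}, the
number of roots of height $t\ge1$ is $\#\{i:d_i>t\}$. Therefore
\begin{equation}
 d(m)=n+2\sum_{j\ge1}\#\{i:d_i>jm\}
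     =n+2\sum_{i=1}^n\Big\lfloor\frac{d_i-1}{m}\Big\rfloor .
\end{equation}
In particular, $d(m)$ is non-increasing in $m$.

\subsection{} If $m\ge h$, then $d(m)=n$ and $h(e)\le m$ for every $e$. Moreover,
$\dim Z(e)\ge n$, with equality exactly on the principal orbit \cite{kos}. If
$m=1$, then $h(e)\le m$ means that $\fl(e)$ is abelian, that is, $e=0$; and
$d(1)=\dim\g$. This proves both theorems for these $m$. In Sections 3 and 4 we
assume that
$$
 1<m<h .
$$

\section{Classification: the classical Lie algebras}

\subsection{} Let $\g=\fsl_N$, $\fsp_N$ or $\fso_N$, with $N\ge5$ in the last case.
Put $\eps=1$ for $\fso_N$ with $N$ even, and $\eps=0$ otherwise. Then $h=N$ for
$\fsl_N$ and $\fsp_N$, and $h=N-1-\eps$ for $\fso_N$. Let
$$
 \Delta=\{2,3,\dots,h\}\ \text{ for }\fsl_N,\qquad
 \Delta=\{2,4,\dots,h\}\ \text{ for }\fsp_N\text{ and }\fso_N,
$$
and let $\nu(t)$ be the number of elements of $\Delta$ greater than $t$. The degrees
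$d_i$ are the elements of $\Delta$, with one more degree $n$ if $\eps=1$. So (1)
becomes
\begin{equation}
 d(m)=n+2\sum_{j\ge1}\nu(jm)+\eps\,(2\lceil n/m\rceil-2).
\end{equation}

\subsection{} We recall the standard facts from \cite[\S\S5.1, 6.1]{cm}. Let
$\lambda=(\lambda_1\ge\dots\ge\lambda_p>0)$ be the partition of $N$ given by the
Jordan blocks of $e$. It is subject only to the condition that odd parts have even
multiplicity for $\fsp_N$, and even parts have even multiplicity for $\fso_N$. It
determines the orbit, except when $\g=\fso_N$ and all parts are even.

Put $S_j=\lambda_1+\dots+\lambda_j$, with $S_0=0$ and $S_j=N$ for $j\ge p$. Let $c$
be the number of odd parts, and let
$$
 K=\sum_{j=1}^p(2j-1)\lambda_j=N+2\sum_{j\ge1}(N-S_j).
$$
Then $\dim Z(e)$ equals $K-1$ for $\fsl_N$, $(K+c)/2$ for $\fsp_N$, and $(K-c)/2$
for $\fso_N$.

For $\fso_N$, let $b$ be the number of $j\in\{1,\dots,p\}$ such that $S_{j-1}$ and
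$S_j$ are both even. In the other two cases put $b=0$.

\medskip\noindent{\bf Proposition 3.1.} \emph{For every nilpotent $e$,}
\begin{equation}
 \dim Z(e)-d(m)=2\sum_{j\ge1}\big(\nu(S_j)-\nu(jm)\big)
 +b+\eps\,\big(p-2\lceil n/m\rceil\big).
\end{equation}

\begin{proof}
By (2), we have to show that $\dim Z(e)=n+2\sum_{j\ge1}\nu(S_j)+b+\eps(p-2)$.
For $\fsl_N$ this is clear, since $N-S_j=\nu(S_j)$.

For $\fsp_N$, the number $N-S_j$ equals $2\nu(S_j)$ if $S_j$ is even, and
$2\nu(S_j)-1$ if $S_j$ is odd. The odd parts come in adjacent pairs, so exactly
$c/2$ of the sums $S_j$ are odd. Hence $(K+c)/2=n+2\sum\nu(S_j)$.

For $\fso_N$ and $1\le j<p$, the number $N-S_j$ equals $2\nu(S_j)+\eps+1$ if $S_j$
is even, and $2\nu(S_j)+\eps$ if $S_j$ is odd. An even sum $S_j$ either follows an
even sum or is produced by the second, fourth, \dots\ odd part. So there are
$b+\lfloor c/2\rfloor$ even sums among $S_1,\dots,S_p$, and $\eps$ fewer among
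$S_1,\dots,S_{p-1}$. Hence
$$
 \frac{K-c}2=\frac{N-c}2+2\sum_{j\ge1}\nu(S_j)+\eps(p-1)
 +b+\Big\lfloor\frac c2\Big\rfloor-\eps .
$$
Finally, $(N-c)/2+\lfloor c/2\rfloor=n$.
\end{proof}

\subsection{} For $\fsl_N$ we have $h(e)=\lambda_1$. For $\fsp_N$ and $\fso_N$, pair
off equal parts of $\lambda$ as far as possible. The unpaired parts are distinct;
they are even for $\fsp_N$ and odd for $\fso_N$. Let $N_0$ be their sum.

The reductive part of the centralizer of $e$ in $Sp_N$ or $O_N$ is a product of
orthogonal and symplectic groups acting on the multiplicity spaces of the parts
\cite[\S6.1]{cm}. Its maximal torus thus has one factor $F^*$ for each pair, and
acts trivially on the unpaired blocks. It follows that $\fl(e)$ is the sum of
$\fsp_{N_0}$ or $\fso_{N_0}$ and of one copy of $\fgl_a$ for each pair $(a,a)$.
Therefore $h(e)\le m$ if and only if all paired parts are at most $m$ and
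\begin{equation}
 N_0\le\begin{cases}
 m&\text{for }\fsp_N,\\
 m+1&\text{for }\fso_N,\ m\text{ odd},\\
 m+2&\text{for }\fso_N,\ m\text{ even}.
 \end{cases}
\end{equation}

\subsection{} Suppose that $h(e)\le m$. Then all parts are at most $m$, except that
for $\fso_N$ with $m$ even there may be a single part $m+1$. Thus $S_j\le jm$, or
$S_j\le jm+1$ in the excepted case, where $\nu(jm+1)=\nu(jm)$ because $jm$ is even.
In either case $\nu(S_j)\ge\nu(jm)$.

If $\eps=1$, then $N$ and $p$ are even, so $N=S_p\le pm+1$ implies $N\le pm$, that
is, $p/2\ge\lceil n/m\rceil$.

Thus every term on the right of (3) is non-negative, which proves Theorem 1. The
pair $(m,e)$ is exceptional exactly when all these terms vanish, that is, when
\begin{itemize}
\item[(a)] for each $j\ge1$, $S_j$ is at least the largest element of $\Delta$ not
exceeding $jm$;
\item[(b)] $b=0$;
\item[(c)] $(p-2)m<N$, if $\eps=1$.
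\end{itemize}
It remains to solve (a)--(c) subject to $h(e)\le m$. For $\fsl_N$, condition (a)
says that $S_j=\min(N,jm)$, so $\lambda=(m^q,r)$ with $0\le r<m$.

\subsection{}\label{odd} Case $\g=\fsp_N$, or $\g=\fso_N$ with $m$ odd. Write
$N=2qm+N'$ with $0<N'\le2m$. Then $2qm\le h$, so (a) for $j=2q$ gives
$\lambda=(m^{2q},\mu)$, where $\mu$ is a partition of $N'$. For such $\lambda$,
condition (a) reduces to its instances $j=2q+2$ and $j=2q+1$:
\begin{gather}
 \mu_3+\mu_4+\dots\le N-h,\\
 \mu_2+\mu_3+\dots\le N-h\quad\text{or}\quad\mu_1\ge2\lfloor m/2\rfloor .
\end{gather}

For $\fsp_N$ we have $N-h=0$. So either $\mu=(r)$, or $\mu=(\mu_1,\mu_2)$ with
$\mu_1\ge2\lfloor m/2\rfloor$. Two different parts would be unpaired and even, with
sum greater than $m$, contrary to (4). Hence $\mu$ is one of
$$
 (r)\ \ (r\le m\text{ even}),\qquad (m,m),\qquad (m-1,m-1)\ \ (m\text{ odd}).
$$

For $\fso_N$ we have $N-h=1+\eps$, and $\mu_1$ is odd by (b). If $\mu_1<m$, then
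$\mu_1<m-1$, so (6) and parity give $\mu_2+\mu_3+\dots=\eps$. Now let $\mu_1=m$. If
$N$ is even, then $p$ is even and (c) gives $p=2q+2$, so $\mu=(m,s)$. If $N$ is odd,
then $p$ is odd and (5) gives $\mu=(m)$ or $(m,s,1)$; in the latter case $s<m$,
since $N'\le2m$. By parity $s$ is odd, and (4) excludes $1<s<m$. Hence $\mu$ is one
of
$$
 (r)\ \text{ or }\ (r,1)\ \ (r\le m\text{ odd}),\qquad (m,1,1),\qquad (m,m).
$$

Conversely, all these $\mu$ satisfy (4)--(6). For $\fso_N$ they satisfy (b) because
all parts are odd, and (c) because $p=2q+2$ when $N$ is even.

\subsection{}\label{even} Case $\g=\fso_N$ with $m$ even. The part $\lambda_1$ is odd
by (b), and $\lambda_1\ge m$ by (a). Hence $\lambda=(m+1,m^{2q},\mu)$, where all
parts of $\mu$ are less than $m$. By (4), $\mu$ consists of pairs of equal parts and
possibly one more part $1$. So either $\mu$ is empty, or $\mu=(1)$, or $\mu$ begins
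with a pair $(s,s)$.

In the last case, $S_{2q+3}=(2q+1)m+1+2s$ is odd and less than $(2q+3)m$. By (a) it
is at least $h$, hence at least $h+1=N-\eps$. So $\mu=(s,s)$ for $N$ odd and
$\mu=(s,s,1)$ for $N$ even. Now
$$
 S_{2q+2}=h+1-s=(2q+1)m+1+s ,
$$
and (a) for $j=2q+2$ says that $s=1$ or $s=m-1$. For $\mu=(1,1,1)$, condition (c)
reads $m<4$, so that $s=m-1$ as well. Hence $\mu$ is one of
$$
 \varnothing,\qquad(1),\qquad(1,1),\qquad(m-1,m-1),\qquad(m-1,m-1,1).
$$

Conversely, for these $\mu$ we have $N_0=m+1+\eps$, which gives (4). Condition (a) is
clear for $j\le2q+1$. For larger $j$ we have $S_j\ge h$ or $S_j=jm$. The only even
parts are the parts $m$, which follow odd sums; this gives (b). Finally, for $N$ even
we have $N=(2q+1)m+2$, $p=2q+2$, or $N=(2q+3)m$, $p=2q+4$; this gives (c).

\subsection{} We have obtained Table 1. In each of the three lists above, different
partitions $\mu$ have different sums modulo $2m$. So $N$ and $m$ determine at most one
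$\lambda$. For $\fso_N$ its largest part is odd, so it defines a single orbit. This
proves Theorem 2 for the classical algebras.

\section{Classification: the exceptional Lie algebras}

\subsection{}\label{levi} For a Levi subalgebra $\fl$, let $e_\fl$ be a principal
nilpotent element of $\fl$. The connected center of the Levi subgroup is a maximal
torus of $Z(e_\fl)$, so $h(e_\fl)=h(\fl)$. The orbit of $e_\fl$ under the Levi
subgroup is dense in the nilpotent cone of $\fl$ \cite{kos}. Hence, for a nilpotent
$e\in\fl$,
\begin{equation}
 \dim Z(e)\ge\dim Z(e_\fl),\quad
 \text{with equality only if $e$ is conjugate to $e_\fl$.}
\end{equation}

\subsection{} For $1<k<h$, Table 3 lists the Levi subalgebras $\fl$ that are maximal
among those with Coxeter number $k$, up to conjugacy. Values of $k$ that do not occur
are omitted.

The list is read from the Dynkin diagram. Take a connected subdiagram with Coxeter
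number $k$, delete its neighbours, and keep as much of the rest as the bound $k$
allows. Then discard any result that is conjugate to a proper subdiagram of another.
Subdiagrams of the same type, root lengths included, are conjugate, with three
exceptions in $\E_7$ \cite[\S8.4]{cm}. There both classes $3\A_1$ lie in $4\A_1$, both
classes $\A_3+\A_1$ lie in $\A_3+\A_2+\A_1$, and $\A_5''$ lies in $\A_5+\A_1$, while
$\A_5'$ is maximal.

The number after each $\fl$ is $\dim Z(e_\fl)$, taken from the tables of orbit
dimensions in \cite[\S8.4]{cm}. It can also be found by counting roots: it equals
$n+\#\{\alpha\in R:\alpha(x)\in\{0,1\}\}$, where $x$ is the sum of the positive
coroots of $\fl$. The numbers $d(k)$ come from (1), the exponents $d_i-1$ being
\begin{gather*}
 \mathrm G_2:\ 1,5;\qquad \mathrm F_4:\ 1,5,7,11;\qquad \E_6:\ 1,4,5,7,8,11;\\
 \E_7:\ 1,5,7,9,11,13,17;\qquad \E_8:\ 1,7,11,13,17,19,23,29.
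\end{gather*}

\begin{center}
\medskip Table 3.\par\nopagebreak\smallskip
\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}[t]{|c|c|c|l|}
\hline
$\g$&$k$&$d(k)$&$\fl$ and $\dim Z(e_\fl)$\\ \hline
$\mathrm G_2$&2&6&$\tA_1$ ({\bf6}), $\A_1$ (8)\\ \hline
$\mathrm F_4$&2&24&$\A_1{+}\tA_1$ ({\bf24})\\
&3&16&$\tA_2{+}\A_1$ ({\bf16}), $\A_2{+}\tA_1$ (18)\\
&4&12&$\B_2$ (16)\\
&6&8&$\B_3$ (10), $\CC_3$ (10)\\ \hline
$\E_6$&2&38&$3\A_1$ ({\bf38})\\
&3&24&$2\A_2{+}\A_1$ ({\bf24})\\
&4&20&$\A_3{+}\A_1$ (22)\\
&5&16&$\A_4{+}\A_1$ ({\bf16})\\
&6&12&$\A_5$ (14), $\D_4$ (18)\\
&8&10&$\D_5$ ({\bf10})\\ \hline
\end{tabular}\hfill
\begin{tabular}[t]{|c|c|c|l|}
\hline
$\g$&$k$&$d(k)$&$\fl$ and $\dim Z(e_\fl)$\\ \hline
$\E_7$&2&63&$4\A_1$ ({\bf63})\\
&3&43&$2\A_2{+}\A_1$ ({\bf43}), $\A_2{+}3\A_1$ (49)\\
&4&33&$\A_3{+}\A_2{+}\A_1$ ({\bf33})\\
&5&27&$\A_4{+}\A_2$ ({\bf27})\\
&6&21&$\A_5{+}\A_1$ (25), $\A_5'$ (25), $\D_4{+}\A_1$ (31)\\
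&7&19&$\A_6$ ({\bf19})\\
&8&17&$\D_5{+}\A_1$ (19)\\
&10&13&$\D_6$ (15)\\
&12&11&$\E_6$ (13)\\ \hline
$\E_8$&2&120&$4\A_1$ ({\bf120})\\
&3&80&$2\A_2{+}2\A_1$ ({\bf80})\\
&4&60&$2\A_3$ ({\bf60}), $\A_3{+}\A_2{+}\A_1$ (66)\\
&5&48&$\A_4{+}\A_3$ ({\bf48}), $\A_4{+}\A_2{+}\A_1$ (52)\\
&6&40&$\A_5{+}\A_1$ (46), $\D_4{+}\A_2$ (50)\\
&7&36&$\A_6{+}\A_1$ ({\bf36})\\
&8&30&$\A_7$ ({\bf30}), $\D_5{+}\A_2$ (34)\\
&10&24&$\D_6$ (32)\\
&12&20&$\D_7$ (22), $\E_6{+}\A_1$ (26)\\
&18&14&$\E_7$ (16)\\ \hline
\end{tabular}
\medskip
\end{center}

\subsection{} Let $k=h(e)\le m$. If $k=1$, then $e=0$ and $\dim Z(e)=\dim\g>d(m)$.
Otherwise, after conjugation, $\fl(e)$ lies in one of the subalgebras $\fl$ of row
$k$. By (7) and Table 3,
$$
 \dim Z(e)\ge\dim Z(e_\fl)\ge d(k)\ge d(m).
$$
This proves Theorem 1.

Equality holds throughout if and only if $e$ is conjugate to $e_\fl$ for a boldface
entry and $d(m)=d(k)$. In every row with a boldface entry, $d(k+1)<d(k)$. This is seen
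from the next row, except in three cases: $d(3)=4$ for $\mathrm G_2$, $d(9)=8$ for
$\E_6$, and $d(9)=28$ for $\E_8$. So $m=k$. Each row has at most one boldface entry,
and these entries form Table 2. This completes the proof of Theorem 2.

\section{A case-free proof of Theorem 1}

\subsection{} Since all the data are defined over $\mathbb Q$, we may take
$F=\mathbb C$. Fix a triangular decomposition $\g=\fn_-+\ft+\fn_+$, let $\rho$ be the
half-sum of the positive roots, and identify $\g^*$ with $\g$ by the Killing form.

For $\xi\in\ft^*$, let $J_\xi\subset U(\g)$ be the annihilator of the simple module of
highest weight $\xi-\rho$. Let $X_\xi\subset\g$ be the zero set of the symbols of the
elements of $J_\xi$. We use two theorems of A.~Joseph.
\begin{itemize}
\item[1)] $X_\xi$ is the closure of one nilpotent orbit \cite{j85}.
\item[2)] If $\langle\xi,\alpha^\vee\rangle>0$ for all $\alpha>0$, then
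$\dim X_\xi=\#\{\alpha\in R:\langle\xi,\alpha^\vee\rangle\notin\mathbb Z\}$
\cite[Corollary 3.5]{j78}.
\end{itemize}
As in \cite{aem}, take $\xi=\rho/m$. Then
$\langle\xi,\alpha^\vee\rangle=\hgt(\alpha^\vee)/m$. The dual root system has the same
degrees as $R$, so 2) and formula (1) give $\dim X_\xi=\dim\g-d(m)$.

\medskip\noindent{\bf Proposition 5.1.} \emph{If $h(e)\le m$, then
$e\in X_{\rho/m}$.}

\begin{proof}
After conjugation, $e\in\fu_+$, where $\fl=\fu_-+\ft+\fu_+$ is a standard Levi
subalgebra with $h(\fl)\le m$. For every positive root $\alpha$ of $\fl$ we have
$0<\langle\xi,\alpha^\vee\rangle<1$. Hence the Verma module of $\fl$ with highest weight
$\xi-\rho$ is simple \cite[7.6.24]{dix}. So $U(\fu_-)$ acts freely on the highest vector
$v$ of our simple $\g$-module.

Let $a\in J_\xi$ be a weight vector of degree $k$. It suffices to show that its symbol
vanishes on $\fu_+$. This is automatic unless the weight of $a$ is a combination of roots
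of $\fl$, which we now assume. By the Poincar\'e--Birkhoff--Witt theorem, $av=a'v$, where
$a'\in U(\fn_-)$ has the same weight as $a$ and degree at most $k$, and its symbol in
degree $k$ is the restriction of the symbol of $a$ to $\fn_+$. The weight forces
$a'\in U(\fu_-)$. Since $a'v=0$, we get $a'=0$.
\end{proof}

\subsection{} Thus the orbit of any $e$ with $h(e)\le m$ lies in the irreducible variety
$X_{\rho/m}$, which has codimension $d(m)$. Hence $\dim Z(e)\ge d(m)$, and equality can
hold only for the dense orbit. This is Theorem 1 together with the first assertion of
Theorem 2.

\end{document}
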